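# Associated Production of Higgs Bosons with Scalar Quarks near Threshold, to All Orders in the Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Higgs radiation from a pair of heavy top squarks produced near threshold, where the Higgs boson can carry away any fraction of the kinetic energy of the pair. For $e^+e^-$ and $\gamma\gamma$ collisions, we express the Higgs energy spectrum in terms of the squark pair cross section at the recoil mass. The relation holds to all orders in $\alpha_s/v$, with $v$ the squark velocity, and through third order [N$^3$LO] in the nonrelativistic expansion. Gluon exchange before the emission leaves a single non-factorizable term. This term vanishes at one loop and is obtained in closed form at two loops. Its Coulomb part is summed into a one-dimensional integral, bounded in the continuum by $(\ln2-\frac12)(C_F\alpha_s)^2$. A similar relation, including soft gluons, holds at proton colliders through relative order $v^2$.

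## 1. Introduction

In the Minimal Supersymmetric Standard Model (MSSM), strong mixing between the scalar partners of the top quark gives the lightest stop $\tilde t_1$ a large coupling to the lightest Higgs boson $h$. Djouadi, Kneur and Moultaka [1] proposed to measure this coupling in the final state $\tilde t_1\tilde t_1^*h$, and computed the lowest order cross sections in $pp$, $e^+e^-$ and $\gamma\gamma$ collisions; see also Ref. [2]. One-loop QCD corrections to such processes are now within reach of automated programs [3]. We know of no published result for this final state that goes beyond one loop.

The relevant kinematics has changed since then. The Higgs mass is $M_h\simeq125$ GeV, while the LHC has pushed the stop mass $m$ above about 1 TeV unless the spectrum is compressed. Such heavy squarks would be produced with a small velocity $v$, and $M_h$ would be comparable to their kinetic energy $mv^2$. The Coulomb corrections $(\alpha_s/v)^n$ must then be summed. Moreover, the pair propagates for a time of order $1/(mv^2)$ before it radiates, which is long enough for gluons to be exchanged both before and after the emission.

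The existing calculations for $t\bar th$ production do not cover this situation. In the next-to-leading logarithmic Coulomb resummations of Refs. [4,5], the Higgs emission is a short-distance process. The soft Higgs approximation [6], which rests on the low-energy theorems [7], keeps only the leading power of the Higgs momentum. Monopole and quadrupole emission of a scalar by a slow pair has been studied for the formation of dark matter bound states [8], where the pair comes in from large distances.

In this paper, we relate the Higgs energy spectrum to the cross section for stop pair production, including all terms of relative order
$$
(\alpha_s/v)^n\times\{1;\ \alpha_s,v;\ \alpha_s^2,\alpha_sv,v^2;\ \alpha_s^3,\alpha_s^2v,\alpha_sv^2,v^3\}.
$$
The main result is eqs. (15)–(17). Its leading factor is the one expected from the low-energy theorems. What is new is the complete set of corrections at this accuracy, their reduction to one matrix element, and the evaluation of that matrix element. The pair cross section is an input, to be taken from theory or from an energy scan.

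Section 2 introduces the couplings, the approximations and the effective interactions. Sections 3 and 4 treat $e^+e^-$ colliders [with the $\gamma\gamma$ option] and proton colliders, respectively. We conclude in section 5.

## 2. The Physical Set-Up

### 2.1 Masses and couplings

We regard all masses and couplings as functions of a constant background Higgs field $h$, and take derivatives at $h=0$. With $m$ the $\tilde t_1$ pole mass, the on-shell coupling to be measured is $Y=\partial m/\partial h$. At tree level, in terms of the normalized couplings of Ref. [1],
$$
Y=\frac{\lambda_{11}}{2m},\qquad \lambda_{ij}=2(\sqrt2G_F)^{1/2}M_Z^2\,g_{h\tilde t_i\tilde t_j}. \tag{1}
$$

The strong coupling below the squark masses also depends on $h$ [7]. Each squark adds $\ln(\mu^2/m_i^2)/24\pi$ to $1/\alpha_s$, so that
$$
\gamma_h\equiv\frac mY\frac{\partial\ln\alpha_s}{\partial h}=\frac{\alpha_s}{12\pi}\,\frac mY\sum_i\frac{\partial\ln m_i}{\partial h}. \tag{2}
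$$

Let $\omega$ and $\mathbf k$ be the Higgs energy and momentum in the c.m. frame, with $k=|\mathbf k|$. The squared recoil mass is $s'=s-2\sqrt s\,\omega+M_h^2$. We define $v^2=E/m$ and
$$
E=\sqrt s-2m,\qquad E'=\sqrt{s'}-2m,\qquad \Delta=E-E'=\omega+\frac{k^2}{4m}+O(mv^6). \tag{3}
$$

### 2.2 Approximations used in the analysis

*i)* We take $0<E\ll m$ and count $\alpha_s\sim v$ and $M_h\lesssim\omega\sim mv^2$. No expansion is made in $\omega/E$, $M_h/\omega$ or $\alpha_s/v$. Error estimates are understood up to logarithms.

*ii)* We work at lowest order in the electroweak couplings, with CP conserved and $Y$ not accidentally small. As in Ref. [1], we leave out Higgs emission from closed top quark loops attached to gluons. These form a separate gauge invariant set, which does not involve the stop coupling.

*iii)* The other supersymmetric particles and the heavy Higgs bosons contribute only at short distances. In particular, $m_{\tilde t_2}-m\gg E$. The widths of the stop and of its bound states are neglected.

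### 2.3 The effective interactions

We use potential nonrelativistic QCD [9]; the nonrelativistic theory for scalars is given in Ref. [10]. In this framework the pair is created by a local operator $J$ of orbital angular momentum $\ell$, with a short-distance coefficient $C(s,h)$. Operators with extra powers of the squared relative momentum are traded, by the equations of motion, for the $s$-dependence of $C$.

Let $\mathbf R,\mathbf P$ be the c.m. variables of the pair and $\mathbf r,\mathbf p$ the relative ones. The Hamiltonian, measured from $2m$, is
$$
\mathcal H=\frac{\mathbf P^2}{4m}+H+\dots,\qquad H=\frac{\mathbf p^2}{m}+V(r), \tag{4}
$$
$$
V(r)=-\frac{\bar\alpha}{r}\left\{1+\frac{\alpha_s}{4\pi}\left[\frac{31}3-\frac{10}9n_f+2\beta_0\ln(\mu e^{\gamma_E}r)\right]\right\}. \tag{5}
$$
Here $\beta_0=11-2n_f/3$, the $n_f$ quarks are treated as massless, and $\bar\alpha=C_F\alpha_s$ for a color singlet. The dots contain kinetic and potential terms of order $mv^4$. They also contain the couplings to gluons of energy $mv^2$, which affect a singlet pair at relative order $v^3$. The pair cross section is
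$$
\sigma_2(s)=N(s,0)\,\rho(E),\qquad \rho(E)=\sum_n|\langle n|J\rangle|^2\,\delta(E-E_n), \tag{6}
$$
where $|n\rangle$ are the eigenstates of $\mathcal H$, and $N(s,h)$ is $|C|^2$ times the flux factor.

The Higgs boson can be emitted in three ways, which we need through relative order $v^3$.

– *From one squark.* The on-shell vertex depends only on $M_h^2$, and equals $2mY$ up to relative order $M_h^2/m^2\lesssim v^4$. Dividing by the normalization $2\sqrt{E_{\rm in}E_{\rm out}}$ of the states gives
$$
Ye^{-i\mathbf k\cdot\mathbf x}\left[1-\frac{\mathbf p_{\rm in}^2+\mathbf p_{\rm out}^2}{4m^2}\right].
$$
We add the squark and antisquark contributions, at $\mathbf x=\mathbf R\pm\mathbf r/2$, and expand in $\mathbf k\cdot\mathbf r\sim v$. The terms of order $v$ and $v^3$ are odd under $(\mathbf r,\mathbf p)\to(-\mathbf r,-\mathbf p)$ and cancel.

– *From the potential.* Such a term is $(Yh/m)\,\alpha_s^j/r$ with $j\ge1$, times powers of $1/mr$, $\mathbf p/m$, $\mathbf k\cdot\mathbf r$ and $\omega r$, each of order $v$. Since $\alpha_s/mr\sim v^2$, at most one such factor can appear. Charge conjugation forbids a single $\mathbf k\cdot\mathbf r$, and time reversal forbids a single $\omega r$. The remaining terms contain no derivative of $h$, and are therefore fixed by the constant field. At this order they reduce to $\partial V/\partial h=(Y/m)\gamma_hV$. [Emission from low-energy gluons costs $\gamma_h$ and two color dipole vertices, and is negligible.]

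– *From the production vertex.* This gives the operator $(\partial C/\partial h)J$, of relative order $\omega/m\sim v^2$. An extra derivative on $h$ costs another $v^2$. If $\mathbf k$ replaces a relative momentum, the partial wave changes and there is no interference with the leading term.

The first two contributions combine into
$$
\mathcal H_h=2Ye^{-i\mathbf k\cdot\mathbf R}\,(1+O),\qquad O=-\frac{\mathbf p^2}{2m^2}-\frac{(\mathbf k\cdot\mathbf r)^2}{8}+\frac{\gamma_hV}{2m}. \tag{7}
$$
The first two terms of $O$ are monopole and quadrupole couplings of the kind found in Ref. [8].

## 3. Associated production at $e^+e^-$ colliders

The pair is produced as a color singlet, with $\ell=1$ in $e^+e^-$ annihilation and $\ell=0$ in $\gamma\gamma$ fusion. In the latter case the D-wave amplitude is of order $v^2$, and enters the rates only at order $v^4$.

### 3.1 Analytical results

With $\mathcal G(E)=(E-\mathcal H+i0)^{-1}$, the amplitude for producing a Higgs boson and the state $n$ is
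$$
\mathcal M=2YC\,\langle n|e^{-i\mathbf k\cdot\mathbf R}(1+O)\,\mathcal G(E)|J\rangle+\frac{\partial C}{\partial h}\langle n|J\rangle. \tag{8}
$$

The leading term is needed through third order, but it can be evaluated without knowing the details of $\mathcal H$. The exponential only transfers the recoil:
$$
e^{i\mathbf k\cdot\mathbf R}\,\mathcal H\,e^{-i\mathbf k\cdot\mathbf R}=\mathcal H+\frac{k^2}{4m}-\frac{\mathbf k\cdot\mathbf P}{2m},
$$
up to terms which change the rate at relative order $v^4$ or beyond. The momentum $\mathbf P$ vanishes unless a low-energy gluon is present, so the last term is an effect of order $v^2\times v^3$. Hence $\langle n|e^{-i\mathbf k\cdot\mathbf R}$ is an eigenstate of $\mathcal H$ with zero total momentum and energy $E'$. Calling it again $\langle n|$, we have
$$
\langle n|\mathcal G(E)|J\rangle=\frac{\langle n|J\rangle}{\Delta}. \tag{9}
$$
All higher order potentials and all low-energy gluon effects in the leading term are thus the same as in pair production at the recoil mass.

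The operator $O$ is already of order $v^2$. In its matrix elements we may therefore replace $\mathcal G$ by $G=(E-H+i0)^{-1}$. The leading amplitude does not depend on the direction of $\mathbf k$, so the integration over this direction turns $(\mathbf k\cdot\mathbf r)^2$ into $k^2r^2/3$ in the interference. Only rotationally invariant operators $A$ remain, and for these
$$
\langle\!\langle A\rangle\!\rangle\equiv\Delta\,\frac{\langle n|A\,G(E)|J\rangle}{\langle n|J\rangle} \tag{10}
$$
depends only on $E$, $E'$ and $\ell$. Squaring eq. (8) and including the Higgs phase space $k\,d\omega/4\pi^2$, we find
$$
\frac{d\sigma}{d\omega}=\frac{Y^2}{\pi^2}\frac k{\Delta^2}\,N(s,0)\,\rho(E')\left[1+2\,{\rm Re}\langle\!\langle O\rangle\!\rangle+\frac\Delta{2Y}\frac{\partial\ln N}{\partial h}\right]. \tag{11}
$$

We now write $N(s,0)\rho(E')=\sigma_2(s')\,[1+\Delta\,\partial\ln N/\partial\sqrt s\,]$. The two derivatives of $N$ combine into a derivative along the threshold, and contribute $c\,\omega/2m$ to the bracket, with
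$$
c=\frac mY\,\frac d{dh}\ln N\big(4m^2(h),h\big). \tag{12}
$$

It remains to reduce $\langle\!\langle O\rangle\!\rangle$. We use commutator identities of the hypervirial type [11], keeping the source term. From $\langle n|H=E'\langle n|$ and $HG=EG-1$, one has
$$
\langle\!\langle A\rangle\!\rangle=\frac{\langle n|A|J\rangle}{\langle n|J\rangle}-\frac{\langle\!\langle[H,A]\rangle\!\rangle}{\Delta}. \tag{13}
$$
With the anti-Hermitian operator $D=\mathbf r\cdot\nabla+\frac32$, the commutators needed are
$$
[H,r^2]=-\frac4mD,\qquad [H,D]=2H-2V-rV'.
$$
The overlap $\langle n|J\rangle$ is proportional to the coefficient of $r^\ell$ in the wave function at the origin. Therefore $\langle n|r^2|J\rangle=0$ and $\langle n|D|J\rangle=-(\ell+\frac32)\langle n|J\rangle$. Using $\langle\!\langle H\rangle\!\rangle=E'$ and applying eq. (13) to $r^2$ and then to $D$, we obtain
$$
\frac{\langle\!\langle\mathbf p^2\rangle\!\rangle}{m}=E'-\langle\!\langle V\rangle\!\rangle,\qquad
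\langle\!\langle r^2\rangle\!\rangle=-\frac4{m\Delta^2}\Big[(\ell+\tfrac32)\Delta+2E'-\langle\!\langle2V+rV'\rangle\!\rangle\Big]. \tag{14}
$$

For the potential (5), $2V+rV'=(1+\beta_0\alpha_s/2\pi)V$ at the required order. When eq. (14) is inserted in eq. (11), the term $\frac32\Delta$ gives $k^2/2m\omega$. This cancels the recoil correction in $\Delta^{-2}=\omega^{-2}(1-k^2/2m\omega)$. The Higgs energy spectrum is then
$$
\boxed{\ \frac{d\sigma}{d\omega}=\frac{Y^2}{\pi^2}\,\frac k{\omega^2}\,\sigma_2(s')\,\Big[1+\delta_0+\delta_V+O(v^4)\Big]\ } \tag{15}
$$
with
$$
\delta_0=\frac{c\,\omega}{2m}-\frac{E'}m\left(1-\frac{2k^2}{3\omega^2}\right)+\frac{\ell\,k^2}{3m\omega}, \tag{16}
$$
$$
\delta_V=\frac{{\rm Re}\langle\!\langle V\rangle\!\rangle}{m}\left[1+\gamma_h-\frac{k^2}{3\omega^2}\left(1+\frac{\beta_0\alpha_s}{2\pi}\right)\right]. \tag{17}
$$
Apart from $\sigma_2$, only one-loop information is needed: the potential (5), and $c$ through order $\alpha_s$.

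Eq. (15) also holds for $E'<0$. A stoponium state of mass $M_n$ gives a monochromatic Higgs line with cross section
$$
\frac{Y^2k}{\pi^2\omega^2}\,\frac{M_n}{\sqrt s}\,(1+\delta_0+\delta_V)\int\sigma_2(s')\,d\sqrt{s'},
$$
where the integral extends over the resonance.

### 3.2 The rescattering term

Let $p=\sqrt{mE}$ and $p'=\sqrt{mE'}$. We denote by $u(r)$ the regular solution of the reduced radial equation at energy $E'$, and by $w(r)$ the outgoing solution at energy $E$. They are normalized by $u\to r^{\ell+1}$ and $w\to r^{-\ell}$ at the origin.

The combination $uw'-u'w$ has derivative $-m\Delta\,uw$, and equals $-(2\ell+1)$ at $r=0$. Since $\langle\!\langle1\rangle\!\rangle=1$, this fixes the normalization in
$$
\langle\!\langle V\rangle\!\rangle=-\frac{m\Delta}{2\ell+1}\int_0^{i\infty}dr\;u(r)\,V(r)\,w(r). \tag{18}
$$
We have rotated the contour to the imaginary axis, where the integrand falls exponentially because $p>{\rm Re}\,p'$. At the origin it is at most logarithmic. With the potential (5), this convergent integral determines $\delta_V$ through N$^3$LO.

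#### 3.2.1 The Coulomb potential

For $V=-\bar\alpha/r$, which is sufficient through NNLO, the integral can be made explicit. With $\nu=m\bar\alpha/2p$ and $\nu'=m\bar\alpha/2p'$, the solutions are [12]
$$
\begin{aligned}
u&=r^{\ell+1}e^{-ip'r}\,{}_1F_1(\ell+1+i\nu';\,2\ell+2;\,2ip'r),\\
w&=\frac{(-i)^{2\ell+1}}{(2\ell)!}\,r^{\ell+1}\int_p^\infty dq\;e^{iqr}(q-p)^{\ell-i\nu}(q+p)^{\ell+i\nu}.
\end{aligned} \tag{19}
$$
The Laplace transform $\int_0^\infty dr\,r^{b-1}e^{-zr}{}_1F_1(a;b;\kappa r)=\Gamma(b)\,z^{a-b}(z-\kappa)^{-a}$ gives
$$
\int_0^{i\infty}dr\,r^\ell e^{iqr}u=\frac{(2\ell+1)!}{(-i)^{2\ell+2}}\,(q-p')^{-\ell-1+i\nu'}(q+p')^{-\ell-1-i\nu'}. \tag{20}
$$
Using $m\Delta=p^2-p'^2$, we arrive at
$$
\langle\!\langle V\rangle\!\rangle=i\bar\alpha\,(p^2-p'^2)\int_p^\infty dq\,\frac{(q^2-p^2)^\ell}{(q^2-p'^2)^{\ell+1}}\,e^{i\phi(q)}, \tag{21}
$$
$$
\phi(q)=\nu\ln\frac{q+p}{q-p}-\nu'\ln\frac{q+p'}{q-p'}=m\bar\alpha\int_q^\infty\frac{(p^2-p'^2)\,dz}{(z^2-p^2)(z^2-p'^2)}. \tag{22}
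$$
The phase is real both in the continuum and for the bound states, where $p'^2<0$. At first order in $\bar\alpha$ the matrix element is purely imaginary, so that $\delta_V$ *vanishes at one loop*.

As a check, take the $1S$ state, $p'=ip_B$ with $p_B=m\bar\alpha/2$, and continue to $p=i\kappa$ with $\kappa>p_B$. Eq. (21) becomes
$$
\bar\alpha\,(p_B^2-\kappa^2)\int_\kappa^\infty\frac{dt}{(t+p_B)^2}\left(\frac{t+\kappa}{t-\kappa}\right)^{p_B/\kappa}.
$$
For $\kappa\to p_B$ the integral behaves as $1/[2(\kappa-p_B)]$, and the whole expression tends to $-m\bar\alpha^2/2$. This is the ground state expectation value of $V$, as it must be.

Eq. (21) also gives a bound to all orders. With $x=p'/p$, the inequality $|\sin\phi|\le|\phi|$ implies $|{\rm Re}\langle\!\langle V\rangle\!\rangle|\le m\bar\alpha^2f_\ell(x)$, where
$$
f_\ell(x)=(1-x^2)^2\int_1^\infty dq\,\frac{(q^2-1)^\ell}{(q^2-x^2)^{\ell+1}}\int_q^\infty\frac{dz}{(z^2-1)(z^2-x^2)}. \tag{23}
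$$
For $q\ge1$ and $0\le x^2<1$, one has $(q^2-1)/(q^2-x^2)\le1$ and $(1-x^2)/(q^2-x^2)\le1/q^2$. Hence
$$
f_\ell(x)\le f_0(0)=\int_1^\infty\frac{dz}{z^3(z+1)}=\ln2-\frac12 .
$$
The Coulomb part of $\delta_V$ therefore obeys, throughout the continuum and for any value of $\bar\alpha/v$,
$$
|\delta_V|\le\left(\ln2-\tfrac12\right)\bar\alpha^2. \tag{24}
$$
For the bound states, the same estimate holds with an extra factor $(1-x^2)^2=\Delta^2/E^2$.

#### 3.2.2 The two-loop term

There are two contributions at order $\alpha_s^2$. The first follows from $\sin\phi\simeq\phi$ in eq. (21), and is ${\rm Re}\langle\!\langle V\rangle\!\rangle=-m\bar\alpha^2f_\ell$.

The second is the one-loop term of eq. (5), taken between free solutions. Free solutions give $\langle\!\langle-\bar\alpha/r\rangle\!\rangle=i\bar\alpha p\,b_\ell(x)$, with
$$
b_\ell(x)=(1-x^2)\int_1^\infty dq\,\frac{(q^2-1)^\ell}{(q^2-x^2)^{\ell+1}}.
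$$
On the contour $r=it$, the free product $uw$ is purely imaginary. A real part can then come only from the $i\pi/2$ in $\ln r=\ln t+i\pi/2$, and it equals $-\beta_0\alpha_s\bar\alpha p\,b_\ell/4$. Altogether,
$$
\delta_V=-\left(1-\frac{k^2}{3\omega^2}\right)\left[\bar\alpha^2f_\ell(x)+\frac{\beta_0\alpha_s}4\,\bar\alpha\,v\,b_\ell(x)\right]+O(\alpha_s^3). \tag{25}
$$

The inner integral in eq. (23) is $\Phi(q)/[2(1-x^2)]$, with
$$
\Phi(q)=\ln\frac{q+1}{q-1}-\frac1x\ln\frac{q+x}{q-x}.
$$
For $\ell=0$, the second logarithm integrates to a square, and the first gives dilogarithms after the substitution $t=(q-1)/(q+1)$. For $\ell=1$ we use
$$
\frac{q^2-1}{(q^2-x^2)^2}=\frac{1+x^2}{2x^2}\,\frac1{q^2-x^2}+\frac{1-x^2}{2x^2}\,\frac d{dq}\frac q{q^2-x^2},
$$
and an integration by parts,
$$
\int_1^\infty dq\;\Phi\,\frac d{dq}\frac q{q^2-x^2}=-2\int_1^\infty\frac{(q+x^2)\,dq}{(q+1)(q^2-x^2)^2},
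$$
which leaves an elementary integral. With $L=\ln[(1+x)/(1-x)]$, the results are
$$
\begin{aligned}
f_0&=\frac{1-x^2}{4x}\left[2\,{\rm Li}_2(-e^{-L})+\frac{\pi^2}6-\frac{1-x}{2x}L^2\right],\\
f_1&=\frac{1+x^2}{2x^2}\,f_0-\frac{1-x^2}{4x^2}\left[1+\ln\frac4{1-x^2}-\frac Lx\right],\\
b_0&=\frac{1-x^2}{2x}\,L,\qquad b_1=\frac{1-x^2}{4x^3}\left[(1+x^2)L-2x\right].
\end{aligned} \tag{26}
$$
At the endpoint $x\to0$, these tend to $\ln2-\frac12$, $\frac23\ln2-\frac5{12}$, $1$ and $\frac23$, in agreement with direct integration.

### 3.3 Production in $e^+e^-$ and $\gamma\gamma$ collisions

The two processes differ only through $\ell$, $\sigma_2$ and $c$. Since $\rho$ has mass dimension $2+2\ell$, the threshold value of $N$ scales as $m^{-4-2\ell}$. For $\gamma\gamma$ fusion this gives $c=-4$ at tree level.

In $e^+e^-$ annihilation, $N$ also contains the electroweak factor
$$
\mathcal C=e_e^2e_t^2+\frac{2e_ee_tv_ea_{11}}{1-z}+\frac{(a_e^2+v_e^2)\,a_{11}^2}{(1-z)^2},\qquad z=\frac{M_Z^2}{4m^2},
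$$
with the charges and $Z$ couplings of Ref. [1]. First order perturbation theory for the stop mass matrix gives $d\theta_t/dh=\lambda_{12}/(m^2-m_{\tilde t_2}^2)$ for the mixing angle. Thus, in the decoupling limit,
$$
c=-6+\frac mY\frac{d\ln\mathcal C}{dh},\qquad
\frac{da_{11}}{dh}=\frac{2a_{12}\lambda_{12}}{m^2-m_{\tilde t_2}^2},\qquad
\frac{d\ln z}{dh}=2(\sqrt2G_F)^{1/2}-\frac{2Y}m. \tag{27}
$$
This accounts for the diagrams with a virtual $\tilde t_2$ and with emission from the $Z$ line.

The one-loop gluonic correction multiplies $N$ at threshold by a mass-independent factor, and does not change $c$. The gluino and four-squark loops change $c$ by the derivative (12) of the known one-loop corrections to pair production [13].

We can test eq. (16) against the relativistic Born amplitudes. Let $y_i=1-2E_i/\sqrt s$, and write the squark momenta as $\mathbf p_{1,2}=-\mathbf k/2\pm\mathbf p'$. Then $y_{1,2}=(\omega/\sqrt s)(1\pm\xi)$, with $\xi\simeq\mathbf k\cdot\mathbf p'/m\omega$. For a pointlike S-wave source and for the photon current, Higgs emission replaces the pair amplitudes $1$ and $2\mathbf p'$ by
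$$
\frac{\lambda_{11}}s\left(\frac1{y_1}+\frac1{y_2}\right)=\frac{2\lambda_{11}}{\sqrt s\,\omega}\,\frac1{1-\xi^2},\qquad
\frac{2\lambda_{11}}s\left(\frac{\mathbf p_1}{y_1}-\frac{\mathbf p_2}{y_2}\right)=\frac{2\lambda_{11}}{\sqrt s\,\omega}\,\frac{2\mathbf p'+\xi\mathbf k}{1-\xi^2}.
$$
[The square of the second expression is proportional to the large-coupling Dalitz density in section 4.2 of Ref. [1].] The angular average of the squares gives the relative factor
$$
1+\frac{2k^2E'}{3m\omega^2}+\frac{\ell k^2}{3m\omega}.
$$
The flux and the photon propagator give $(s'/s)^{\ell+1}\simeq1-(\ell+1)\omega/m$, and $\lambda_{11}^2/s\simeq Y^2[1-(E'+\omega)/m]$. The product of these three factors is exactly $Y^2(1+\delta_0)$ at this order, with $c=-4-2\ell$.

For $E'>0$, the purely kinematical terms beyond order $v^2$ can be restored by writing
$$
\frac{d\sigma}{d\omega}=\frac{d\sigma_B}{d\omega}\,\frac{\sigma_2(s')}{\sigma_{2,B}(s')}\left[1+\delta_V+\frac{(c-c_B)\,\omega}{2m}\right], \tag{28}
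$$
where $B$ denotes Born quantities computed with $\lambda_{11}=2mY$. Eq. (28) agrees with eq. (15) through N$^3$LO, and is exact at tree level.

### 3.4 Numerical illustrations

The numbers below are direct substitutions in the closed formulae. At leading order in the Coulomb resummation, the ratio $\sigma_2/\sigma_{2,B}$ is the Sommerfeld factor
$$
S_0=\frac X{1-e^{-X}},\qquad S_1=S_0\left(1+\frac{X^2}{4\pi^2}\right),\qquad X=\frac{\pi\bar\alpha m}{p'}.
$$
Higher order corrections to the line shapes can be found in Refs. [10,14].

Take $m=1.4$ TeV, $\sqrt s=3$ TeV, $\alpha_s=0.11$ and $n_f=6$. For $\omega=150$ GeV one has $E'\simeq49$ GeV and $x\simeq0.49$.

– The factorized correction is large, $S_1\simeq3.1$, while its one-loop truncation is 2.2. A one-loop calculation misses a substantial part of the rate.

– The non-factorizable term is small. Eq. (25) gives $\delta_V\simeq-0.6\%$ in $e^+e^-$ collisions and $-1.1\%$ in $\gamma\gamma$ collisions. Most of it is due to the N$^3$LO term proportional to $\beta_0$. By eq. (24), the Coulomb part stays below $0.42\%$ in the whole continuum.

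The loop expansion of the total cross section also fails close to the three-body threshold. For $\epsilon=E-M_h\ll M_h$, the weight $k/\omega^2$ is proportional to $\sqrt{\epsilon-E'}$. Integrating $E'^{\,\ell+1/2}S_\ell$ against this weight gives, with $\eta=\bar\alpha\sqrt{m/\epsilon}$,
$$
\frac\sigma{\sigma_B}\bigg|_{\gamma\gamma}=1+\frac83\,\eta+\frac{\pi^2}3\,\eta^2+\dots,\qquad
\frac\sigma{\sigma_B}\bigg|_{e^+e^-}=1+\frac{32}{15}\,\eta+\frac{\pi^2+3}6\,\eta^2+\dots \tag{29}
$$
At $\epsilon\simeq30$ GeV, where $\eta\simeq1$, the two-loop terms are as large as the one-loop terms.

## 4. Associated production at proton colliders

Gluon fusion produces singlet and octet pairs with $\ell=0$, and $q\bar q$ annihilation produces octet pairs with $\ell=1$. For an octet, $\bar\alpha=-\alpha_s/6$. The new feature is that gluons of energy $mv^2$ are radiated without any suppression by $v$.

It was shown in Ref. [15] that a redefinition of the fields by Wilson lines removes these gluons from the leading-power Hamiltonian of the pair. At leading power, the partonic pair cross section is then
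$$
\hat\sigma_2(\hat s)=\sum_iN_i\int d\varepsilon\;W_i(\varepsilon)\,\rho_i(E-\varepsilon). \tag{30}
$$
Here $i$ labels the color channel, $N_i$ is the hard function, and $W_i$ is the soft function for radiating a total energy $\varepsilon$. The derivation of section 3.1 carries over in two steps.

*i)* Eq. (9) uses only the fact that the final state is an eigenstate of $\mathcal H$. It therefore remains valid when the incoming partons and the soft gluons are included in $\mathcal H$. The recoil term $\mathbf k\cdot\mathbf P/2m$, with $\mathbf P$ now the covariant momentum, is of relative order $v^2$. However, it is linear in $\mathbf k$, and its interference with the leading amplitude vanishes after integration over the Higgs direction.

*ii)* The remaining corrections are of order $v^2$, so they are needed only at leading power in the soft gluon interactions. At this power, $O$ and the contact term are unchanged by the Wilson line redefinition and act only on the decoupled pair. The radiation merely lowers the energy of the pair by $\varepsilon$, and eqs. (10)–(14) apply in each channel.

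We thus obtain
$$
\frac{d\hat\sigma}{d\omega}=\frac{Y^2}{\pi^2}\frac k{\omega^2}\left\{\hat\sigma_2(\hat s')+\sum_iN_i\int d\varepsilon\;W_i(\varepsilon)\,\rho_i(E'-\varepsilon)\,\big(\delta_0+\delta_V\big)_i\right\}. \tag{31}
$$
In $\delta_0$ and $\delta_V$, the energies $E$ and $E'$ are both lowered by $\varepsilon$, and $c=-4-2\ell$. The term $\delta_V$ is given by eqs. (17) and (21) with the appropriate $\bar\alpha$, dropping $\gamma_h$ and $\beta_0$. The bound (24) holds for either sign of $\bar\alpha$, and is 64 times smaller for an octet than for a singlet.

Eq. (31) holds through relative order $v^2$. Unlike eq. (15), it omits terms of order $\alpha_sv^2$, such as Higgs emission from an incoming gluon through a stop loop. The first term, with the known resummed pair cross sections [16], gives the associated production at next-to-next-to-leading logarithmic accuracy. The hadronic rate also receives contributions from $\hat s$ far above threshold, where eq. (31) must be matched to a fixed order calculation.

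## 5. Conclusions

We have extended the lowest order results of Ref. [1] for $\tilde t_1\tilde t_1^*h$ production to all orders in the Coulomb interaction, in the region $M_h\lesssim\sqrt s-2m\ll m$ which is relevant for heavy stops.

In $e^+e^-$ and $\gamma\gamma$ collisions, the Higgs spectrum is fixed through N$^3$LO by the pair cross section at the recoil mass, one short-distance constant and one convergent radial integral. This includes the Higgs plus stoponium lines. The non-factorizable term starts at two loops, where we have given it in closed form, and its Coulomb part is known and bounded to all orders. At proton colliders, the corresponding relation holds through relative order $v^2$, with soft gluons included.

An absolute prediction at N$^3$LO would require the pair cross section at that order, which we have not computed. Electroweak corrections, including Higgs exchange between the squarks, are also not included and can matter for large $Y$. The rate is only a fraction of order $Y^2/\pi^2$ of the pair rate, and we have not studied its observability.

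If both processes are observed, the large QCD corrections cancel in the ratio of the Higgs spectrum to the pair line shape. This ratio then measures the on-shell $h\tilde t_1\tilde t_1$ coupling, with the remaining corrections given by eqs. (16) and (17).
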